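\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,mathrsfs}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Zt}{\mathscr{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}

\title[Poincar\'e lemma without embeddability]{The Poincar\'e lemma does not imply\\ local $CR$-embeddability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}
\subsection*{History and motivation}
A formally integrable system of smooth complex vector fields can misbehave in two ways. The inhomogeneous equations may be locally unsolvable, as in Lewy's example \cite{L57}. The homogeneous equations may have too few solutions, as in Nirenberg's \cite{Nir74}. On a $CR$ manifold the first phenomenon is the failure of the Poincar\'e lemma for $\bar\partial_M$ (see \cite{AFN81,AH72,HN06}). The second is the failure of local $CR$-embeddability (see \cite{H88,HN13,J86,JT82,mez93}).

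Examples of the second kind are usually made from examples of the first. Hill and Nacinovich observe in \cite[\S6.2]{HN13} that their non embeddable perturbations of Lorentzian structures come from local cohomology classes of bidegree $(0,1)$. One may ask whether this cohomology is the only obstruction.
\begin{enumerate}
\item[(A)] \emph{If the Poincar\'e lemma for $(0,1)$-forms holds at a point $p$ of a smooth $CR$ manifold, is the manifold locally $CR$-embeddable at $p$?}
\end{enumerate}
With complete integrability in place of embeddability, the question makes sense for every involutive system. The answer is positive for a single vector field (Treves; see \cite[Chapter IV]{BCH}). It is positive in corank one, where the Poincar\'e lemma provides an integrating factor. Brinkschulte, Hill and Nacinovich \cite{BHN03} proved that it is positive for the $CR$ manifolds which they call pseudocomplex. In general the Poincar\'e lemma yields a closed nonvanishing section of the canonical bundle. Curry \cite{Cu26} has recently shown that this much weaker property does not imply embeddability. To our knowledge, (A) itself has remained open.

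A companion question concerns the Levi form. Andreotti, Fredricks and Nacinovich \cite{AFN81} proved that the Poincar\'e lemma fails in degree $q\geq1$ at a point of a \emph{locally embeddable} $CR$ manifold if some scalar Levi form at that point is non degenerate with exactly $q$ positive eigenvalues.
\begin{enumerate}
\item[(B)] \emph{Does this form of Lewy's theorem hold for abstract $CR$ manifolds?}
\end{enumerate}
Without an embedding, the usual construction only gives forms which are closed to infinite order at a point, and correcting them involves the cohomology in degree $q+1$. Non vanishing theorems for abstract manifolds were obtained along these lines in \cite{BHN16}.

\subsection*{Contents of the paper}
We answer both questions in the negative. The main result is Theorem~\ref{thm:main}: \emph{there is a smooth $CR$ manifold with a point $p$ at which the Poincar\'e lemma for $(0,1)$-forms holds, although $du(p)=0$ for every $CR$ function $u$ defined near $p$.}

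After some preliminaries in \S\ref{s1}, we show in \S\ref{s2} that on a pseudoconcave quadratic tube all \emph{even} closed $1$-forms are locally exact. In \S\ref{s3} we add new variables $m$ to such a tube, and twist them by \emph{odd} closed forms. The resulting system controls the derivatives of a function with respect to $m$, up to an extremely small error. In \S\ref{s4} we couple three such systems through the variables $m$, and prove that every closed $1$-form is then cohomologous to one that does not depend on $m$. The whole construction is equivariant under $SU(2)$, whose center acts as the parity. In \S\ref{s5} we divide by $SU(2)$. This removes the odd cohomology, but does not bring back the missing solutions.

In \S\ref{s6} we give two examples in which the Poincar\'e lemma holds at every point. The first is a $CR$ line bundle over a real analytic $CR$ manifold, for which the inhomogeneous Cauchy--Riemann system is \emph{uniquely} solvable on every open set (Theorem~\ref{thm:line}). The second answers (B) for every $q\geq9$ (Theorem~\ref{thm:levi}).

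Several ingredients are borrowed. Twisting a new variable by a non exact form goes back to \cite{H88,J86}. Detecting a derivative by integrating against solutions of the unperturbed system is the idea of \cite{Nir74}, and our Gaussian test functions are of the kind used in \cite{Ho60}. The trace condition of \S\ref{s1} comes from \cite{HN00}. In \S\ref{s2} we integrate along descending paths, as in \cite{Tr76}. The argument of \S\ref{s4} is modelled on the proof of Bernstein's theorem on separate analyticity (see \cite{Si69}).

We have not tried to make the dimensions small. In Theorem~\ref{thm:main} the Poincar\'e lemma is asserted at the point $p$, as in (A). We do not know whether its validity at all points of an open set forces embeddability, and our examples are not of hypersurface type.

\section{Involutive systems and the Poincar\'e lemma}\label{s1}
\subsection{The tangential complex}
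Let $M$ be a smooth manifold and $\Zt\subset\C TM$ an involutive subbundle of rank $n$. The smooth sections of $\Lambda^q\Zt^*$ are called $(0,q)$-forms. The exterior derivative induces on them a differential $\bar\partial_M$. The system is \emph{completely integrable} at $p$ if the differentials at $p$ of the local $\mathcal C^1$ solutions of $\bar\partial_Mu=0$ span the annihilator of $\Zt_p$.

If $\Zt\cap\overline{\Zt}=0$, we have a $CR$ structure of type $(n,\dim M-2n)$. Complete integrability at $p$ then means that there is a local $CR$-embedding of class $\mathcal C^1$. A real covector $\xi$ annihilating $\Zt_p$ is \emph{characteristic}, and its Levi form is $L\mapsto i\xi([L,\bar L])$.

\begin{dfn}
The \emph{Poincar\'e lemma holds at $p$ in degree $q\ge1$} if every neighborhood $U$ of $p$ contains a neighborhood $V$ of $p$ such that every smooth $\bar\partial_M$-closed $(0,q)$-form on $U$ is $\bar\partial_M$ of a smooth form on $V$.
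\end{dfn}

\subsection{A class of subelliptic systems}
Most of our systems are spanned, on an open subset $\Omega$ of a Euclidean space, by commuting fields
\[
L_a=\frac{\partial}{\partial t_a}+(\text{a vector field in the variables other than }t),\qquad a=1,\dots,n.
\]
The $(0,q)$-forms are then the $q$-forms in the $dt_a$, and the differential is $D=\sum dt_a\wedge L_a$. We call such a system \emph{admissible} if the $L_a$ are divergence free, $\sum[L_a,\bar L_a]=0$, and the fields $\re L_a$, $\im L_a$, with their iterated commutators, span the tangent space at each point.

We write $\|s\|_{N,p,r}$ for the $\mathcal C^N$ norm of $s$ on the closed ball of center $p$ and radius~$r$.

\begin{lem}\label{lem:hyp}
Let $D$ be admissible on $\Omega$. A distribution $s$ is smooth wherever $Ds$ is smooth. For each compact subset of $\Omega$ and each $N$ there are $C$ and $K$ such that, for $p$ in that set and $r$ small,
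\[
\|s\|_{N,p,r/2}\leq Cr^{-K}\big(\|Ds\|_{K,p,r}+\|s\|_{0,p,r}\big).
\]
\end{lem}
\begin{proof}
We have $\sum\bar L_aL_a=\sum\big((\re L_a)^2+(\im L_a)^2\big)$. The first statement is therefore H\"ormander's theorem \cite{Ho67}. The same identity and H\"ormander's inequality give a $\delta>0$ such that, for test functions $v$ supported in a fixed compact set,
\[
\|v\|_{H^{\sigma+\delta}}\leq C_\sigma\big(\|Dv\|_{H^\sigma}+\|v\|_{H^\sigma}\big)
\]
for $\sigma=0$. As $D$ has order one, this extends to all $\sigma$ by commuting with $(1-\Delta)^{\sigma/2}$. We apply it, for $\sigma=0,\delta,2\delta,\dots$, to the products of $s$ by finitely many nested cutoff functions. Their derivatives are bounded by powers of $1/r$, and Sobolev's lemma gives the estimate.
\end{proof}

\section{Even and odd forms on a quadratic tube}\label{s2}
Let $\Phi:\R^n\to\R^d$ be a homogeneous quadratic map such that $\xi\cdot\Phi$ is harmonic and nonzero for every $\xi\neq0$. On $\R^d_x\times\R^n_t$ we set
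\[
Z=x+i\Phi(t),\qquad \LL=d_t-i\,d\Phi\cdot\partial_x .
\]
Then $\LL Z=0$ and $\LL$ is admissible. A form is \emph{even} if it is preserved by the pullback under $(x,t)\mapsto(x,-t)$, and \emph{odd} if it changes sign. This pullback commutes with $\LL$.

For $\xi\neq0$ let $e(\xi)$ be a unit eigenvector for the lowest eigenvalue of the quadratic form $\xi\cdot\Phi$, chosen measurably in $\xi$. These forms are nonzero and traceless. Hence there is $\gamma>0$ such that, if the sign of $e=\pm e(\xi)$ is chosen so that $e\cdot t\geq0$,
\begin{equation}\label{descent}
\xi\cdot\big(\Phi(t+\sigma e)-\Phi(t)\big)\leq-\gamma|\xi|\sigma^2\qquad\text{for }\sigma\geq0 .
\end{equation}
In the next two lemmas $U$ is a neighborhood of $0$, symmetric in $t$. We fix $\delta\le1/20$ with $\{|x|\leq2\delta,\ |t|\leq2\delta\}\subset U$, and a function $\chi(x)\in\mathcal C^\infty_0(|x|<2\delta)$ equal to $1$ for $|x|\leq\delta$. For a complex vector $z$ we put $z^2=z\cdot z$.

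\begin{lem}\label{lem:even}
There is a neighborhood $V$ of $0$ on which every smooth even $\LL$-closed $1$-form on $U$ is $\LL$-exact.
\end{lem}
\begin{proof}
We use the FBI inversion formula $\phi=\int k_\xi*\phi\,d\xi$ for test functions $\phi$ (see \cite{BCT83,BCH}), where
\begin{equation}\label{fbi}
k_\xi(z)=(2\pi)^{-d}\big(1+iz\cdot\xi/|\xi|\big)\,e^{i\xi\cdot z-|\xi|z^2}.
\end{equation}
Let $g$ be even and closed, and let $r>0$ be small. For $z\in\C^d$ with $|z|<r$, and $|t|<2r$, set
\begin{gather*}
F_\xi(z,t)=\int k_\xi\big(z-Z(x',t)\big)\chi(x')g(x',t)\,dx',\\
\varphi(z,t)=\xi\cdot(\Phi(t)-\im z)+|\xi|\,|\Phi(t)-\im z|^2 .
\end{gather*}
Then $F_\xi$ is an even $1$-form in $t$, holomorphic in $z$, and $g=\int F_\xi(Z,t)\,d\xi$ near $0$. Integration by parts in $x'$ shows that $F_\xi$ and its derivatives are $O((1+|\xi|)^{-N}e^{\varphi})$ for every $N$. Moreover,
\[
d_tF_\xi=\int k_\xi\big(z-Z(x',t)\big)\,\LL\chi\wedge g\,dx' .
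\]
Here $|x'|\geq\delta$. So, for small $r$, the form $d_tF_\xi$ and its derivatives are $O(e^{-c|\xi|})$.

Let $\mathcal K$ be the radial homotopy operator of the de Rham complex in $t$, and
\[
u_\xi(z,t)=\mathcal KF_\xi(z,t)-\mathcal KF_\xi(z,re(\xi)).
\]
Then $d_tu_\xi=F_\xi-\mathcal Kd_tF_\xi$. Being even, $u_\xi$ vanishes at \emph{both} points $t=\pm re(\xi)$.

Take $z=Z(x,t)$, with $|x|$ and $|t|$ small compared with $r$, and take $e$ as in \eqref{descent}. On the segment from $t$ to $t+re$ we have $\varphi(z,t+\sigma e)\leq|\xi|\sigma^2(Cr^2-\gamma)\leq0$. On the segment from $t+re$ to $re$ we have $\varphi(z,\cdot)\leq|\xi|(Cr|t|+Cr^4-\gamma r^2)\leq0$. Integrating $d_tu_\xi$ along this path, we find that $u_\xi$ and its $z$-derivatives decrease rapidly in $\xi$ at $(Z(x,t),t)$. The same holds for the derivatives of $d_tu_\xi$, since $\varphi(Z(x,t),t)=0$.

Hence $u=\int u_\xi(Z,t)\,d\xi$ is smooth near $0$, and $\LL u=g-\Gamma(Z,t)$, where $\Gamma=\int\mathcal Kd_tF_\xi\,d\xi$ is smooth in $t$ and holomorphic for $|z|<r$. As $\Gamma(Z,t)$ is $\LL$-closed, $d_t\Gamma$ vanishes on an open piece of the maximally real plane $\im z=\Phi(t)$, and so for all $z$. Thus $g=\LL\big(u+(\mathcal K\Gamma)(Z,t)\big)$ on a neighborhood of $0$ which does not depend on~$g$.
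\end{proof}

\begin{lem}\label{lem:odd}
There are a neighborhood $V$ of $0$ and constants $C$, $\ell$ and $0<\theta<1$ such that, for every smooth odd function $s$ on $U$,
\[
\sup_V|s|\leq C\,\|\LL s\|_{\mathcal C^0(U)}^{\theta}\,\|s\|_{\mathcal C^\ell(U)}^{1-\theta}.
\]
\end{lem}
\begin{proof}
For $\tau\geq1$ let $v=\chi e^{-\tau Z^2}s$, and denote by a hat the Fourier transform in $x$. Then $d_t(e^{\xi\cdot\Phi}\hat v)=e^{\xi\cdot\Phi}\widehat{\LL v}$. For $|t|\leq2r\le 2\delta$ we have
\[
|\widehat{\LL v}|\leq E(\xi):=C(1+|\xi|)^{-d-1}\tau^{d+1}e^{C\tau r^4}\big(\|\LL s\|_{\mathcal C^{d+1}}+e^{-\tau\delta^2}\|s\|_{\mathcal C^{d+1}}\big),
\]
the norms being taken on $\{|x|\leq2\delta,\ |t|\leq2\delta\}$.

Let $|t|\leq r$. If $|\xi|\leq\tau$, we integrate from the origin, where $\hat v=0$ because $s$ is odd. This gives $|\hat v(\xi,t)|\leq e^{C\tau r^2}E(\xi)$. If $|\xi|\geq\tau$, we integrate from $t+re$, and \eqref{descent} gives
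\[
|\hat v(\xi,t)|\leq E(\xi)+Ce^{C\tau r^4-\gamma|\xi|r^2}\|s\|_{\mathcal C^0}.
\]
Fix $r$ small and integrate in $\xi$. For some $c>0$ we obtain
\[
\sup_{|t|\leq r}|v|\leq C\big(e^{C\tau}\|\LL s\|_{\mathcal C^{d+1}}+e^{-2c\tau}\|s\|_{\mathcal C^{d+2}}\big).
\]
For small $|x|$ we have $|s|\leq e^{c\tau}|v|$. We optimize in $\tau$ and use the interpolation inequality $\|\LL s\|^2_{\mathcal C^{d+1}}\leq C\|\LL s\|_{\mathcal C^0}\|s\|_{\mathcal C^{2d+3}}$.
\end{proof}

\section{A quantitative version of Nirenberg's example}\label{s3}
\subsection{The model}
Let $G=SU(2)$ act diagonally on $T=\C^2\oplus\C^2=\R^8$. The action is orthogonal, and free outside $0$. The orbit $Ge$ of a unit vector is the unit sphere of a real $4$-dimensional subspace.

The group acts by conjugation on the real symmetric $8\times8$ matrices, and the invariant ones form a space of dimension $6$. Let $X=\R^{30}$ be its orthogonal complement. The elements of $X$ are traceless, and $-1\in G$ acts trivially on $X$. We write $gx$ for the action on $X$, and define $\Phi:T\to X$ by
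\[
\xi\cdot\Phi(t)=\tfrac12\,t\cdot\xi t\qquad\text{for all }\xi\in X .
\]
This map is equivariant and satisfies the assumptions of \S\ref{s2}. We thus have $Z$ and $\LL$ on $B=X\times T$. The points of $B$ are denoted by $b=(x,t)$.

Let $W=T\oplus T\oplus T\oplus\C^2=(\C^2)^7=\R^{28}$, with an orthonormal basis $w_\alpha$ and real coordinates $m_\alpha$. We write $\partial_\alpha=\partial/\partial m_\alpha$, and $\nabla$ for the gradient with respect to $m$ alone. For $j=1,2,3$ let $\iota_j$ be the inclusion of the $j$-th summand $T$ in $W$, and put
\[
\Psi_j(t)=\iota_j(t)+(\zeta t',\zeta^2t',\dots,\zeta^7t'),\qquad t=(t',t''),\quad\zeta=\det(t',t'').
\]
From now on $T$ and $W$ are regarded as real vector spaces. The maps $\Psi_j:T\to W$ are equivariant and harmonic. By comparing degrees one sees that no nontrivial real linear combination of the components of $\Phi$ and $\Psi_j$ is constant.

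\subsection{The perturbation}
A \emph{frame} is a pair $(e,e')$ of orthogonal unit vectors of $T$ with $e'\in Ge$. Its matrix $\xi=e'\otimes e'-e\otimes e$ has norm $\sqrt2$. It belongs to $X$, because its average over $G$ is zero. If $g\xi=\xi$, then $ge=\pm e$, and so $g=\pm1$. By compactness,
\begin{equation}\label{free}
c\,\dist(g,\pm1)\leq|g\xi-\xi|\leq C\dist(g,\pm1),
\end{equation}
with positive constants independent of the frame. For $\lambda>0$ set
\[
\eta(\lambda,e,e')=e^{i\lambda\xi\cdot Z-\lambda(e\cdot t)^2}d(e\cdot t)
=e^{i\lambda\xi\cdot x-\lambda((e\cdot t)^2+(e'\cdot t)^2)/2}\,d(e\cdot t).
\]
The first expression shows that $\LL\eta=0$. The second shows that the coefficients of $\eta=\sum\eta_adt_a$ satisfy
\begin{equation}\label{coclosed}
{\sum}_a\big(\partial_{t_a}+i\,\partial_{t_a}\Phi\cdot\partial_x\big)\eta_a=0 .
\end{equation}

Let $R_k=2^{100^k}$. Choose a set $\mathcal N_k\subset T$ of at most $CR_k^8$ points such that every $t$ with $|t|\leq2$ lies within $1/R_k$ of it. To each $t_0\in\mathcal N_k$ attach a frame with $Ge\perp t_0$. This is possible because $Gt_0$ spans at most four dimensions.

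Number the pairs $(t_0,\alpha)\in\mathcal N_k\times\{1,\dots,28\}$ by $h=1,2,\dots$. For the $h$-th pair let $(e_h,e_h')$ be the frame attached to $t_0$, let $\xi_h$ be its matrix, and put $w^h=w_\alpha$ and $\lambda_h=R_k^{12}+hR_k^2$. For large $k$ we have $\lambda_h\leq2R_k^{12}$. We define $1$-forms on $B$, with values in $W\otimes\C$, by
\begin{equation}\label{nu}
\nu_k=R_k^{-k}\sum_h\int_G\eta(\lambda_h,ge_h,ge_h')\otimes gw^h\,dg,\qquad\nu=\sum_{k\geq k_0}\nu_k .
\end{equation}
We have $\|\nu_k\|_{\mathcal C^N}\leq C_NR_k^{8+12N-k}$. Hence $\nu$ is smooth, and tends to $0$ with all its derivatives as $k_0\to\infty$. It is $\LL$-closed and $G$-equivariant, and it satisfies \eqref{coclosed}.

For $\Psi$ equal to one of the $\Psi_j$, we consider on $B\times W$ the system
\begin{equation}\label{D}
D=\LL+(\nu-i\,d\Psi)\cdot\nabla .
\end{equation}
Its vector fields $L_a$ are divergence free and invariant under translations in $m$. They commute because $\LL\nu=0$. By \eqref{coclosed} and the harmonicity of $\Phi$ and $\Psi$, we have $\sum[L_a,\bar L_a]=0$. When $\nu$ is replaced by $0$, their real and imaginary parts generate the $\partial_{t_a}$ and all the fields $\partial_t^\beta\Phi\cdot\partial_x+\partial_t^\beta\Psi\cdot\nabla$ with $|\beta|\geq1$. These span the tangent space at every point. We can therefore fix $k_0$ so large that $D$ is admissible for $|b|<4$.

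\subsection{The estimate}
\begin{prop}\label{prop:est}
There are an integer $K$, a constant $c>0$ and a sequence $\rho_k\to0$ with the following property. Set $A_k=R_k^{2k}$ and $\eps_k=\exp(-R_k^c)$. For all large $k$, all $p=(b,m)$ with $|b|\leq1$, and all smooth functions $s$,
\begin{equation}\label{est}
|\nabla s(p)|\leq A_k\|Ds\|_{K,p,\rho_k}+\eps_k\|s\|_{1,p,\rho_k}.
\end{equation}
\end{prop}
In particular, $Ds=0$ implies $\nabla s=0$. What we shall use about the constants is that $\log A_{k+1}=o(\log(1/\eps_k))$, and that consequently
\begin{equation}\label{sum}
{\sum}_{k'\geq k}A_{k'+1}\,\eps_{k'}^{\theta}=O(\eps_k^{\theta/2})\qquad\text{for every }\theta>0 .
\end{equation}

\begin{proof}
We write $R=R_k$. No constant below depends on $k$, on $s$ or on the point. Since $\nabla$ commutes with $D$, Lemma~\ref{lem:hyp} gives an integer $K\ge1$ such that, for $p_0=(b_0,m_0)$ with $|b_0|\leq3$ and for small $r$,
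\begin{equation}\label{S}
S:=r^{-42}\|\nabla s\|_{42,p_0,r/2}\leq Cr^{-K}\big(\|Ds\|_{K,p_0,r}+\|\nabla s\|_{0,p_0,r}\big).
\end{equation}
We take $r=R^{-1/(4K)}$.

Let first $p_0=(x_0,t_0,m_0)$ with $t_0\in\mathcal N_k$. The form $\nu_k$ does not change if we apply one element of $G$ both to the frame attached to $t_0$ and to the corresponding $28$ vectors $w^h$. These vectors remain an orthonormal basis. So we may assume that the matrix $\xi$ of this frame $(e,e')$ is such that
\begin{equation}\label{crit}
g\mapsto g\xi\cdot x_0\quad\text{has its maximum at }g=\pm1 .
\end{equation}
Fix one of the $28$ terms, with frequency $\lambda$ and vector $w$. We shall estimate $w\cdot\nabla s(p_0)$.

\smallskip\emph{Step 1: a test function.}
We work on the slab $t=t_0+\sigma e$, $|\sigma|\leq R^{-5}$, with coordinates $(x,\sigma,m)$. The field $L=\sum e_aL_a$ is tangent to it. Split $\nu=\nu_{<k}+\nu_{\geq k}$ according to \eqref{nu}, and put $L^\circ=L-\nu_{\geq k}(e)\cdot\nabla$.

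On the slab we have $\nu_{<k}(e)=N(Z,\sigma)$, where $N(z,\sigma)$ is entire in $z$. Hence $L^\circ$ annihilates $Z$ and
\[
Y=m+i\Psi(t)-\int_0^\sigma N(Z,\sigma')\,d\sigma' .
\]
The integrand is the value of $\nu_{<k}(e)$ at $t_0+\sigma'e$ and at a complex $x$ with imaginary part $O(R^{-5})$. The frequencies in $\nu_{<k}$ are smaller than $R$, and the sum of its amplitudes is bounded. So the $x$-derivatives of order $\ell\geq0$ of the integral are $O(R^{\ell-5})$.

The function
\[
\Theta=\exp\big(-i\lambda\xi\cdot(Z-Z(p_0))-R^2(Z-Z(p_0))^2-R^2(Y-Y(p_0))^2\big)
\]
satisfies $L^\circ\Theta=0$. Put $y=(y',y'')=R(x-x_0,m-m_0)\in\R^{58}$. Since $\xi t_0=0$ and $\xi e=-e$,
\[
\Theta=e^{-i\lambda\xi\cdot(x-x_0)-\lambda\sigma^2/2}\,\Gamma_\sigma(y),
\]
where $\Gamma_\sigma(y)-e^{-|y|^2}$ and its $y$-derivatives are $O(R^{-4}e^{-|y|^2/2})$.

Let $\chi(x,m)$ be a cutoff function at scale $r$, equal to $1$ within $r/8$ of $(x_0,m_0)$ and supported within $r/4$. Consider
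\[
I=\int\chi\,\Theta\;\nu_{\geq k}(e)\cdot\nabla s\;dx\,d\sigma\,dm=\int\chi\,\Theta\,(Ls-L^\circ s)\,dx\,d\sigma\,dm .
\]
We integrate the last term by parts, using that $L^\circ$ is divergence free. At $\sigma=\pm R^{-5}$ we have $\lambda\sigma^2\geq R^2$, and on the support of $d\chi$ we have $|y|\geq R^{3/4}/8$. Therefore
\begin{equation}\label{upper}
|I|\leq C\|Ds\|_{0,p_0,r}+Ce^{-2R}\|s\|_{0,p_0,r}.
\end{equation}

\smallskip\emph{Step 2: a lower bound for $I$.}
For $\omega\in X$ set $F_\sigma(\omega)=\int e^{i\omega\cdot y'}\chi\,\Gamma_\sigma\nabla s\,dy$. The difference $\chi\nabla s-\nabla s(p_0)$ and its $y$-derivatives up to order $42$ are $O(R^{-1}S(1+|y|))$. Hence
\begin{equation}\label{F}
F_\sigma(\omega)=\pi^{29}e^{-|\omega|^2/4}\,\nabla s(p_0)+O\big(R^{-1}S(1+|\omega|)^{-42}\big).
\end{equation}
On the slab, the value of $\eta(\lambda_h,ge_h,ge'_h)$ on $e$ is $e^{i\lambda_hg\xi_h\cdot x}c_h(g,\sigma)$, with $|c_h|\leq1$. The contribution to $I$ of the $h$-th term of $\nu_k$ is thus
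\begin{equation}\label{term}
R^{-k-58}\iint e^{i\lambda_hg\xi_h\cdot x_0-\lambda\sigma^2/2}\,c_h(g,\sigma)\;gw^h\cdot F_\sigma\Big(\frac{\lambda_hg\xi_h-\lambda\xi}{R}\Big)\,dg\,d\sigma .
\end{equation}
Put $\mu=R^{-k-58}\lambda^{-1/2}(R/\lambda)^3$, which is comparable to $R^{-k-97}$.

When $\lambda_h\neq\lambda$, the argument of $F_\sigma$ has norm at least $R$. These terms add up to $O(R^{-k-58}\lambda^{-1/2}R^{8-42}S)=O(\mu R^{-1}S)$. The forms $\nu_{k'}$ with $k'>k$ contribute $O(R_{k+1}^{7-k}S)$, which is smaller.

There remains the chosen term. By \eqref{free}, the remainder in \eqref{F} contributes $O(\mu R^{-1}S)$ to it. So does the Gaussian in \eqref{F}, on the set where $\dist(g,\pm1)\geq R^2/\lambda$. On the complementary set, \eqref{crit} gives $\lambda g\xi\cdot x_0=\lambda\xi\cdot x_0+O(R^{-8})$. There we also have, because $Ge\perp t_0$,
\[
c_h(g,\sigma)\,gw=(ge\cdot e)\,e^{-\lambda\sigma^2((ge\cdot e)^2+(ge'\cdot e)^2)/2}\,gw=e^{-\lambda\sigma^2/2}\big(w+O(R^{-1})\big).
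\]
Note that $g$ and $-g$ contribute with the same sign. By \eqref{free}, the integral over this set and over $\sigma$ of the positive weight $\exp(-\lambda\sigma^2-\lambda^2|g\xi-\xi|^2/4R^2)$ is comparable to $\lambda^{-1/2}(R/\lambda)^3$. We conclude that
\[
|I|\geq c\mu\,|w\cdot\nabla s(p_0)|-C\mu R^{-1}S .
\]

\smallskip\emph{Step 3: iteration.}
We compare with \eqref{upper} and let $w$ run through the basis:
\[
|\nabla s(p_0)|\leq CR^{k+97}\big(\|Ds\|_{0,p_0,r}+e^{-2R}\|s\|_{0,p_0,r}\big)+CR^{-1}S .
\]
Any $p=(b,m)$ with $|b|\leq2$ lies within $1/R$ of a point $p_0$ of the kind just treated, and then $|\nabla s(p)-\nabla s(p_0)|\leq CR^{-1}S$. Since $R^{-1}r^{-K}=R^{-3/4}$, \eqref{S} gives for large $k$
\[
|\nabla s(p)|\leq\tfrac12R^{2k}\|Ds\|_{K,p,2r}+\tfrac12\|\nabla s\|_{0,p,2r}+e^{-R}\|s\|_{0,p,2r}.
\]
We start at a point with $|b|\leq1$, and iterate this inequality $\lfloor r^{-1/2}\rfloor$ times. This yields \eqref{est}, with $\rho_k=2\sqrt r$ and $c=1/(9K)$.
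\end{proof}

\section{Three commuting systems}\label{s4}
We now work on $B^3\times W$, with points $(b_1,b_2,b_3,m)$ and $|b_j|<1$. Let $\LL_j$ be the operator $\LL$ in the variables $b_j=(x_j,t_j)$, and
\[
D_j=\LL_j+\big(\nu(b_j)-i\,d\Psi_j(t_j)\big)\cdot\nabla .
\]
In this section, in \S\ref{s5} and in \S\ref{s61} we write $\LL=\LL_1+\LL_2+\LL_3$ and $D=D_1+D_2+D_3$. The coefficients of $D_j$ depend only on $b_j$. Hence the $24$ vector fields of $D$ commute, and $D$ is admissible.

Fix $j$, a large $k$ and a point $b$. By \eqref{est} and the Hahn--Banach theorem, $\partial_\alpha s(b,0)$ is the sum of a linear functional of $D_js$ and of a linear functional of $s$. They are bounded by the two terms on the right of \eqref{est}. Translating them in $m$, we obtain operators in the variables $(b_j,m)$ with
\begin{equation}\label{param}
\partial_\alpha=P^\alpha_{j,k}D_j+E^\alpha_{j,k}.
\end{equation}
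We claim no regularity in $b_j$ for the functions that they produce. But for fixed $b_j$, when applied to smooth data, they give smooth functions of all the other variables. These functions and their derivatives are $O(A_k)$ for $P^\alpha_{j,k}$ and $O(\eps_k)$ for $E^\alpha_{j,k}$, locally uniformly in all variables. Both operators commute with $\nabla$ and with $D_l$ for $l\neq j$.

Let $\Omega\subset B^3$ be a product of three open subsets of the unit ball, and $N\subset W$ a simply connected domain. Let $f=f_1+f_2+f_3$ be a smooth $D$-closed $1$-form on $\Omega\times N$, where $f_j$ is the part containing the differentials of $t_j$. We set
\[
\kappa^\alpha_{j,k}=P^\alpha_{j,k}f_j .
\]
Since $\rho_k\to0$, this is defined on any given compact set when $k$ is large. Using $Df=0$ and \eqref{param} we get
\begin{equation}\label{Dkappa}
D_l\kappa^\alpha_{j,k}=\partial_\alpha f_l-E^\alpha_{j,k}f_l\qquad\text{for }l\neq j .
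\end{equation}

\begin{lem}\label{lem:hess}
There is $s\in\mathcal C^\infty(\Omega\times N)$ such that, locally uniformly and for all $j$, $\alpha$, $\beta$,
\begin{equation}\label{hess}
\partial_\beta\kappa^\alpha_{j,k}=\partial_\alpha\partial_\beta s+O(\eps_k^{1/2}).
\end{equation}
The coefficients of $f-Ds$ are affine functions of $m$.
\end{lem}
\begin{proof}
Let $l\neq j$. With $b_j$ fixed, we apply \eqref{param}, with indices $\beta,l,k'$, to the function $\kappa^\alpha_{j,k}$. By \eqref{Dkappa},
\[
\partial_\beta\kappa^\alpha_{j,k}-\partial_\alpha\kappa^\beta_{l,k'}
=E^\beta_{l,k'}\kappa^\alpha_{j,k}-P^\beta_{l,k'}E^\alpha_{j,k}f_l=O(\eps_{k'}A_k+A_{k'}\eps_k).
\]
Take $k'=k$ and $k'=k+1$, and subtract. By \eqref{sum}, $\partial_\alpha\kappa^\beta_{l,k}$ converges locally uniformly to a limit $H^l_{\alpha\beta}$, with error $O(\eps_k^{1/2})$. Moreover $H^j_{\beta\alpha}=H^l_{\alpha\beta}$ whenever $j\neq l$. As there are three indices,
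\[
H^1_{\beta\alpha}=H^2_{\alpha\beta}=H^3_{\beta\alpha}=H^1_{\alpha\beta}.
\]
Thus the three limits are one symmetric matrix $H$.

By \eqref{Dkappa}, $D_lH_{\alpha\beta}=\partial_\alpha\partial_\beta f_l$ in the sense of distributions in $(b_l,m)$, for each value of the remaining variables. By Lemma~\ref{lem:hyp}, $H$ is smooth in $(b_l,m)$, with locally uniform bounds on its derivatives. This holds for each $l$, so $H$ is locally Lipschitz on $\Omega\times N$. Hence $DH_{\alpha\beta}=\partial_\alpha\partial_\beta f$ there, and $H$ is smooth by Lemma~\ref{lem:hyp}.

Being a limit of the $\partial_\alpha\kappa^\beta_{l,k}$, the matrix $H$ satisfies $\partial_\gamma H_{\alpha\beta}=\partial_\alpha H_{\gamma\beta}$. Since $N$ is simply connected, two integrations from a fixed point of $N$ give a smooth $s$ with $\partial_\alpha\partial_\beta s=H_{\alpha\beta}$. Then $\partial_\alpha\partial_\beta(f-Ds)=0$.
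\end{proof}

For $\rho\leq1$ let $\Omega_\rho=\{|b_1|,|b_2|,|b_3|<\rho\}$.

\begin{prop}\label{prop:red}
For each $\rho$ there is $\rho'>0$ such that every smooth $D$-closed $1$-form $f$ on $\Omega_\rho\times N$ can be written on $\Omega_{\rho'}\times N$ as $f=Ds+h$. Here $s$ is smooth, and $h$ is a smooth $\LL$-closed $1$-form on $\Omega_{\rho'}$, independent of $m$.
\end{prop}
\begin{proof}
For an exact form $Ds$, \eqref{param} gives $\kappa^\alpha_{j,k}=\partial_\alpha s-E^\alpha_{j,k}s$. After subtracting the form $Ds$ of Lemma~\ref{lem:hess}, we may therefore assume that
\[
f={\sum}_\alpha m_\alpha g_\alpha+g_0,\qquad\nabla\kappa^\alpha_{j,k}=O(\eps_k^{1/2}),
\]
where $g_0$ and the $g_\alpha$ are forms on $\Omega_\rho$. The part of $Df$ which is linear in $m$ shows that $\LL g_\alpha=0$. It suffices to solve $\LL\sigma_\alpha=g_\alpha$, because then $f-D(\sum m_\alpha\sigma_\alpha)$ is closed and independent of $m$. In what follows we shrink $\Omega_\rho$ finitely many times, in a way that does not depend on $f$.

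Fix $\alpha$, and split $g_\alpha$ into its eight components of definite parity with respect to $t_1$, $t_2$, $t_3$. Each is $\LL$-closed. The component which is even in all three is exact, by Lemma~\ref{lem:even} for the tube $B^3$. Let $g$ be one of the others, say odd in $t_l$.

Choose $j\neq l$ and a point of $N$. Evaluate $\kappa^\alpha_{j,k}$ at that point of $N$, and let $\sigma_k$ be the component with the same parities as $g$. From \eqref{Dkappa} and the bound on $\nabla\kappa^\alpha_{j,k}$ we obtain
\[
\LL_l\sigma_k=g_{(l)}+O(\eps_k^{1/2}),
\]
where $g_{(l)}$ is the part of $g$ containing the differentials of $t_l$. The derivatives of $\sigma_k$ in $b_l$ are $O(A_k)$. Lemma~\ref{lem:odd}, in the variables $b_l$, gives
\[
\sigma_{k+1}-\sigma_k=O(A_{k+1}\eps_k^{\theta/2}).
\]
By \eqref{sum}, $\sigma_k$ converges uniformly to a bounded function $\sigma$. It is odd in $t_l$, and satisfies $\LL_l\sigma=g_{(l)}$ for each value of the other variables.

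By Lemma~\ref{lem:hyp}, $\sigma$ is smooth in $b_l$, with uniform bounds. Lemma~\ref{lem:odd}, applied to the difference of its restrictions to two values of the other variables, shows that $\sigma$ is continuous.

For $l'\neq l$, the coefficients of $\LL_{l'}\sigma-g_{(l')}$ are distributions which are odd in $t_l$. They are annihilated by $\LL_l$, because $\LL g=0$. Pairing them with a test function of the variables other than $b_l$, we get odd solutions of $\LL_l$. These are smooth, and vanish on a fixed neighborhood of $0$ by Lemma~\ref{lem:odd}. Hence $\LL\sigma=g$, and $\sigma$ is smooth by Lemma~\ref{lem:hyp}.
\end{proof}

\section{A non embeddable $CR$ manifold satisfying the Poincar\'e lemma}\label{s5}
Let $\mathscr V$ be the involutive bundle spanned by the vector fields of $D$. It is the annihilator of the components of the equivariant forms
\[
dZ(b_1),\quad dZ(b_2),\quad dZ(b_3),\quad dm+{\sum}_j\big(i\,d\Psi_j(t_j)-\nu(b_j)\big).
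\]
So it is invariant under the diagonal action of $G$. This action is free on the $142$-dimensional manifold $B^3\times(W\setminus\{0\})$. Let $\pi$ be the projection onto the quotient manifold.

Let $\Sigma$ be the unit sphere of the last summand $\C^2$ of $W$. Then $\{0\}\times\Sigma$ is an orbit, and we denote its image by $p$. The sets $N_\rho=\{m\in W\mid\dist(m,\Sigma)<\rho\}$, for $\rho<1$, retract onto a $3$-sphere, and so are simply connected. The invariant sets $\Omega_\rho\times N_\rho$ project onto a fundamental system of neighborhoods of $p$.

Suppose for a moment that $\nu$ is replaced by $0$. At the points of $\{0\}\times\Sigma$, the real and imaginary parts of the $24$ fields are then, up to sign, the coordinate fields of $T^3\subset B^3$ and those of $T\oplus T\oplus T\subset W$. The orbit is tangent to the last summand of $W$. Hence the sum
\[
\mathscr V+\overline{\mathscr V}+\C\ker d\pi
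\]
is direct. If $k_0$ is large, the same is true for the form $\nu$ of \eqref{nu}, on an invariant neighborhood of the orbit. Let $M$ be the image of this neighborhood.

It follows that $\Zt=d\pi(\mathscr V)$ is a subbundle of $\C TM$ of rank $24$, with $\Zt\cap\overline\Zt=0$. Its sections correspond to the invariant sections of $\mathscr V$, compatibly with commutators. Thus $\Zt$ is a $CR$ structure, and $\pi^*$ identifies its $\bar\partial_M$-complex with the complex of $G$-invariant forms for $D$.

\begin{thm}\label{thm:main}
There are a smooth $CR$ manifold $M$, of type $(24,91)$, and a point $p\in M$ such that:
\begin{enumerate}
\item the Poincar\'e lemma for $\bar\partial_M$ holds at $p$ in degree $1$;
\item every $CR$ function $u$ of class $\mathcal C^1$, defined near $p$, satisfies $du(p)=0$.
\end{enumerate}
In particular, no neighborhood of $p$ admits a $CR$-immersion into a complex manifold. The structure can be taken arbitrarily close, in the $\mathcal C^\infty$ topology, to a real analytic one.
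\end{thm}
\begin{proof}
(1) A closed $(0,1)$-form on a neighborhood $U$ of $p$ lifts to an invariant $D$-closed form $f$ on $\Omega_\rho\times N_\rho$, where $\rho$ depends only on $U$. By Proposition~\ref{prop:red}, $f=Ds+h$ on $\Omega_{\rho'}\times N_\rho$, with $h$ independent of $m$. Averaging over $G$, we may assume that $s$ and $h$ are invariant.

The element $-1\in G$ acts on $B^3$ by $(x,t)\mapsto(x,-t)$. Hence $h$ is even. By Lemma~\ref{lem:even}, $h=\LL\sigma$ on some $\Omega_{\rho''}$, with $\rho''$ independent of $f$. Averaging again, we may take $\sigma$ invariant. Then $s+\sigma$ descends to a smooth primitive on the neighborhood $\pi(\Omega_{\rho''}\times N_\rho)$ of $p$.

(2) The function $s=\pi^*u$ solves $Ds=0$ on some $\Omega_\rho\times N_\rho$. It is smooth by Lemma~\ref{lem:hyp}, and $\nabla s=0$ by Proposition~\ref{prop:est}. So $s$ is a $G$-invariant function on $\Omega_\rho$. Its differential at $0$ is an invariant linear form on $B^3$. It vanishes, because neither $X$ nor $T$ contains a nonzero invariant vector.

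The last assertion follows by letting $k_0\to\infty$.
\end{proof}

\section{Examples where the Poincar\'e lemma holds at all points}\label{s6}
The tube $B$ is a real analytic $CR$ manifold where $t\neq0$, because $d\Phi(t)$ is injective there. Indeed, if $d\Phi(t)v=0$, the matrix $t\otimes v+v\otimes t$ is $G$-invariant. Its range is then an invariant subspace of dimension at most $2$. So the matrix is zero, and $v=0$.

\subsection{A uniquely solvable system}\label{s61}
Let $M_0\subset\Omega_1$ be the set where $t_1,t_2,t_3\neq0$, and put $a=\sum_j\nu(b_j)\cdot w_1$. This is a closed $(0,1)$-form, and $\bar\partial_{M_0}+a$ defines a $CR$ line bundle. Bundles of this kind which are not locally trivial were known (see \cite{BH17}). What is new here is the existence statement.

\begin{thm}\label{thm:line}
Let $U$ be any open subset of the real analytic $CR$ manifold $M_0$. For every smooth $(0,1)$-form $g$ on $U$ with $\bar\partial_{M_0}g+a\wedge g=0$, there is exactly one $\sigma\in\mathcal C^\infty(U)$ with $\bar\partial_{M_0}\sigma+\sigma a=g$.
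\end{thm}
\begin{proof}
The function $\mathcal E=\exp\big((m+i\sum_j\Psi_j(t_j))\cdot w_1\big)$ satisfies $D\mathcal E=\mathcal Ea$. Our equation is thus $D(\mathcal E\sigma)=f$, where $f=\mathcal Eg$ is $D$-closed. If $g=0$, Proposition~\ref{prop:est} gives $\mathcal E\sigma=\partial_1(\mathcal E\sigma)=0$. This proves uniqueness, and so it suffices to solve locally.

Take $s$ as in Lemma~\ref{lem:hess}, with $N=W$, and put $H=\partial_1^2s$. Then $DH=\partial_1^2f=f$. The functions $\partial_\alpha H-\delta_{1\alpha}H$ solve the homogeneous system, and hence do not depend on $m$. Applying $\partial_1$ to them, we see that $\partial_1H=\mathcal E\sigma$ with $\sigma$ independent of $m$. Finally, $D(\partial_1H)=f$.
\end{proof}

\subsection{The Levi form does not obstruct the Poincar\'e lemma}
We return to a single copy of $B$, and to the operator \eqref{D} with $\Psi=\Psi_1$. Fix $t_*\in T$ with $|t_*|=1/2$. On $\{|b|<1\}\times\R_u$ consider
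\[
D'=\LL+a'\,\partial_u,\qquad a'=\nu\cdot w_1+\tfrac i2\,d|t-t_*|^2 .
\]
We call a smooth germ \emph{analytic in} some of its variables if it extends to a smooth germ which is holomorphic in the complexifications of these variables.

\begin{lem}\label{lem:an}
Let $U(b,u)$ be a smooth germ at $(b_0,0)$, with $|b_0|<1$, possibly depending smoothly on further parameters. If $D'U$ is analytic in $u$, then so is $U$. The domain of the extension of $U$ depends only on the domains of $U$ and of the extension of $D'U$.
\end{lem}
\begin{proof}
Let $\chi(u)$ be a cutoff function equal to $1$ near $0$. With the kernel \eqref{fbi} for $d=1$, set
\[
U_\lambda(b,v)=\int k_\lambda(v-u)\chi(u)U(b,u)\,du,\qquad\lambda\in\R,\ v\in\C .
\]
Then $(\LL+a'\partial_v)U_\lambda$ is the transform of $D'(\chi U)$, which is analytic in $u$ near $0$. Deforming the contour near $u=0$, we find a small $c>0$ such that this transform and all its derivatives are $O(e^{-c|\lambda|})$, for $|v|<c$ and $b$ near $b_0$. On the same set, $U_\lambda$ and all its derivatives are $O(e^{|\lambda|})$.

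Put $\psi(t)=\Psi(t)\cdot w_1+\frac12|t-t_*|^2$. For a complex constant $v_0$, the function $s(b,m)=U_\lambda(b,m_1+i\psi(t)+v_0)$ satisfies $Ds=(\LL+a'\partial_v)U_\lambda$ and $\partial_1s=\partial_vU_\lambda$. Hence \eqref{est} gives, for all large $k$, for $|v|<c/2$ and $b$ near $b_0$,
\[
|\partial_vU_\lambda(b,v)|\leq C\big(A_ke^{-c|\lambda|}+\eps_ke^{|\lambda|}\big).
\]
For large $|\lambda|$ choose the least $k$ with $\eps_k\leq e^{-2|\lambda|}$. Then $\log A_k=o(\log(1/\eps_{k-1}))=o(|\lambda|)$. Thus $\partial_vU_\lambda=O(e^{-c|\lambda|/2})$. By interpolation with derivatives of high order, each derivative of $\partial_vU_\lambda$ is $O(e^{-c|\lambda|/4})$. So $\int\partial_vU_\lambda\,d\lambda$ is a smooth extension of $\partial_uU$, holomorphic in $v$. It remains to integrate in $v$.
\end{proof}

On the Heisenberg group $\C^q_z\times\R_u$, let $\bar\partial_b$ be the complex defined by the fields $\Lambda_j=\partial/\partial\bar z_j-iz_j\partial_u$. We recall the homotopy formula which follows from the explicit fundamental solutions of the Kohn Laplacian \cite{FS74,GKS75}. There are left invariant convolution operators $Q$ and $\Pi$, with kernels real analytic outside the origin, such that
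\begin{equation}\label{heis}
\phi=\bar\partial_bQ\phi+Q\bar\partial_b\phi+\Pi\phi
\end{equation}
for smooth compactly supported forms $\phi$. The operator $\Pi$ vanishes except in degrees $0$ and $q$. In degree $q$ it is the conjugate of the Szeg\H o projection, so that its values are annihilated by the $\bar\Lambda_j$.

\begin{thm}\label{thm:levi}
For every $q\geq9$ there is a smooth $CR$ manifold $M$ of type $(q+8,23)$ such that, at every point of $M$:
\begin{enumerate}
\item some characteristic covector has a non degenerate Levi form with exactly $q$ positive eigenvalues;
\item the Poincar\'e lemma for $\bar\partial_M$ holds in degree $q$.
\end{enumerate}
\end{thm}
\begin{proof}
The eight fields $L_a$ of $D'$ and the $\Lambda_j$ commute on $\{|b|<1\}\times\C^q\times\R$. They define a $CR$ structure where $t\neq0$, with $\bar\partial_M=D'+\bar\partial_b$. Let $M$ be a small neighborhood of the point $x=0$, $t=t_*$, $z=0$, $u=0$.

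If $\nu$ is replaced by $0$, the covector $-du$ is characteristic at this point. Its Levi form is diagonal, with entries $2$ on the $\Lambda_j$ and $-2$ on the $L_a$. By continuity, (1) holds if $k_0$ is large and $M$ is small.

To prove (2) we may assume, after a left translation, that the given point is $(b_0,0,0)$. Let $f$ be a closed $(0,q)$-form near it. Put $\phi=\chi f$, where $\chi(z,u)$ is a cutoff function equal to $1$ near the origin. The operators $Q$ and $\Pi$ act with $b$ as a parameter and commute with $\partial_u$. With the usual sign rule, $Q$ anticommutes with $D'$. Thus \eqref{heis} holds with $\bar\partial_M$ in place of $\bar\partial_b$, and so $\Pi$ commutes with $\bar\partial_M$.

The form $\bar\partial_M\phi$ vanishes for $(z,u)$ near the origin. Hence $Q\bar\partial_M\phi$ and $\bar\partial_M\Pi\phi=\Pi\bar\partial_M\phi$ are analytic in $(z,u)$ there. Since $q>8$, every term of $\phi$ contains some $d\bar z_j$. Therefore $\Pi\phi=U\,d\bar z_1\wedge\dots\wedge d\bar z_q$, where $\bar\Lambda_jU=0$ and $D'U$ is analytic in $u$. By Lemma~\ref{lem:an}, $U$ is analytic in $u$. The equations $\bar\Lambda_jU=0$ now say that $U(b,z,v+i|z|^2)$ is antiholomorphic in $z$. So $U$ is analytic in $(z,u)$.

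We have shown that the closed form $f'=f-\bar\partial_MQ\phi$ is analytic in $(z,u)$. Complexify these variables, and use $z$, $\bar z$ and $u+iz\cdot\bar z$ as independent coordinates. Then $\bar\partial_b$ becomes the exterior derivative in $\bar z$, and the radial homotopy operator in $\bar z$ anticommutes with $D'$. Consequently $f'$ is cohomologous to its pullback under $\bar z\mapsto0$. This is a $q$-form in the eight differentials $dt_a$, and so it is zero. All the neighborhoods that we used depend only on the domain of $f$.
\end{proof}

\end{document}
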